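\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}

\begin{document}
\title{A short proof that 3-sums do not suffice\\ for near-regular matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Seymour's Decomposition Theorem builds every regular matroid from graphic
matroids, cographic matroids, and $R_{10}$, using sums of order at most three.
Mayhew, Whittle, and Van Zwam showed that the natural analogue for near-regular
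matroids fails: any graphic matroid and any cographic matroid occur together as
minors of some internally 4-connected near-regular matroid. We give a short,
self-contained proof of their theorem. It uses one explicit matrix, and needs
neither generalized parallel connections nor a case check on a special matroid.
\end{abstract}

\section{Introduction}

The \emph{regular} matroids are those that have a representation over each
field. Their structure is described by a theorem of Seymour:

\begin{theorem}[Seymour~\cite{Sey80}]\label{thm:seymour}
Every regular matroid can be assembled by $1$-, $2$-, and $3$-sums from graphic
matroids, cographic matroids, and copies of $R_{10}$.
\end{theorem}

If we ask only for a representation over each field with at least three
elements, we get the \emph{near-regular} matroids of Whittle~\cite{Whi97}. It
was once conjectured that Theorem~\ref{thm:seymour} carries over to this class,
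with signed-graphic matroids, their duals, and finitely many exceptions as the
building blocks (see \cite[Conjecture~1.4]{MWZ11}). The following result
refuted that conjecture.

\begin{theorem}[{Mayhew, Whittle, and Van Zwam~\cite[Theorem~1.5]{MWZ11}}]
\label{thm:main}
For any two graphs $G_1$ and $G_2$, some internally 4-connected near-regular
matroid has an $M(G_1)$-minor and an $M(G_2)^*$-minor.
\end{theorem}

The only earlier proof we know is the original one, which has three parts.
First, generalized parallel connection is shown to preserve representability
over a partial field, extending work of Brylawski~\cite{Bry75}. Second, a
twelve-element matroid $M_{12}$ is exhibited. Its near-regularity and internal
4-connectivity rest on finite case checks, which are omitted. Third, a clique
is glued onto $M_{12}$, another is glued onto the dual of the result, and an
analysis of separations shows that this gluing preserves internal
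4-connectivity. Grace and Van Zwam~\cite{GZ18} later used the same gluing
theorem to construct highly connected dyadic matroids.

We prove Theorem~\ref{thm:main} directly from the matrix
\begin{equation}\label{eq:A}
  A_n=\begin{bmatrix} W & D\\ D^T & 0\end{bmatrix},
  \qquad W=\diag(\alpha,\,1-\alpha,\,-1,\,0,\dots,0),
\end{equation}
where $D$ is the oriented incidence matrix of $K_n$ and $\alpha$ is an
indeterminate. The matroid $M[I\ A_n]$ is near-regular because $W$ has only
three nonzero entries and they add up to zero. It is internally 4-connected
because $W$ has rank three.

The idea of joining a clique to the dual of a clique across a 4-separation is
due to Mayhew et al. Indeed, we obtained \eqref{eq:A} by changing the basis in
their representation of $M_{12}$. Our contribution is this description and the
verification it allows, which uses none of the three parts above.

Section~\ref{sec:prelim} contains definitions and two elementary lemmas.
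Section~\ref{sec:bordered} deals with the subdeterminants of \eqref{eq:A}, and
Section~\ref{sec:construction} completes the proof. In
Section~\ref{sec:remarks} we explain the link with $M_{12}$, and show that the
word ``internally'' can be dropped from Theorem~\ref{thm:main}. Our notation
and terminology follow Oxley~\cite{Oxl11}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Connectivity}

For a partition $(X,Y)$ of the ground set of a matroid $M$, write
\[
  \lambda_M(X):=\rk_M(X)+\rk_M(Y)-\rk(M).
\]
We have $\lambda_M=\lambda_{M^*}$, and if $Y$ is spanning then
$\lambda_M(X)=\rk_M(X)$. The partition is a \emph{$k$-separation} if
$\lambda_M(X)<k\le\min\{|X|,|Y|\}$.

\begin{definition}
A matroid with no 1- or 2-separation is \emph{internally 4-connected} if each
of its 3-separations has a side with exactly three elements.
\end{definition}

\begin{lemma}\label{lem:conn}
Let $(E_1,E_2)$ and $(X,Y)$ be partitions of $E(M)$. Put $N_1:=M|E_1$ and
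$N_2:=(M/E_1)^*$, and write $Z_i:=Z\cap E_i$ for $Z\subseteq E(M)$.
\begin{enumerate}
\item[(i)] $\lambda_M(X)\ge\lambda_{N_1}(X_1)+\lambda_{N_2}(X_2)$.
\item[(ii)] If $Y_1$ spans $N_1$ and $X_2$ spans $N_2$, then
  $\lambda_M(X)\ge\lambda_M(E_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Submodularity, applied to $Z$ and $E_1$, gives
\begin{equation}\label{eq:sub}
  \rk_M(Z)\ge\rk_{N_1}(Z_1)+\rk_{M/E_1}(Z_2).
\end{equation}
Add the cases $Z=X$ and $Z=Y$, and subtract $\rk(M)=\rk(N_1)+\rk(M/E_1)$. Since
$\lambda_{M/E_1}=\lambda_{N_2}$, the result is (i).

In (ii), the set $Y_2$ is independent in $N_2^*=M/E_1$. Hence \eqref{eq:sub}
gives $\rk_M(Y)\ge\rk_M(E_1)+|Y_2|$. Also
$\rk_M(X)\ge\rk_M(X_2)\ge\rk_M(E_2)-|Y_2|$. Adding these inequalities proves
(ii).
\end{proof}

\subsection{Representations}

Throughout, $S$ is the subset $\{0,\pm1,\pm\alpha,\pm(1-\alpha)\}$ of
$\Z[\alpha]$. For a matrix $A$ over $\Z[\alpha]$, we write $M[I\ A]$ for the
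column matroid of $[I\ A]$ over $\Q(\alpha)$. The next lemma is the easy
direction of a characterization due to Whittle~\cite{Whi97}.

\begin{lemma}\label{lem:nearreg}
If every subdeterminant of $A$ is a product of members of $S$, then $M[I\ A]$
is near-regular.
\end{lemma}

\begin{proof}
Let $\F$ be a field with at least three elements, and substitute an element of
$\F-\{0,1\}$ for $\alpha$. No nonzero member of $S$ becomes zero, so the same
square submatrices of $A$ are nonsingular before and after the substitution.
These submatrices determine the bases of $M[I\ A]$.
\end{proof}

\section{Bordered matrices}\label{sec:bordered}

To \emph{merge} two rows of a matrix is to replace them by a single row, their
sum. We need two properties that survive this operation.

\begin{definition}
A vector is \emph{graphic} if it has at most one entry $1$, at most one entry
$-1$, and no other nonzero entries. A matrix is \emph{light} if it has at most
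three nonzero entries, and the entries in any set of positions add up to a
member of $S$.
\end{definition}

When rows are deleted or merged, a graphic column stays graphic. Likewise a
light matrix stays light: it gains no nonzero entries, and the new entries are
sums over disjoint sets of old positions.

The following proof is the familiar elimination showing that incidence matrices
of directed graphs are totally unimodular (for that fact, see
Schrijver~\cite[Section~19.3]{Sch86}), carried out on both sides of the matrix.
It takes the place of the pivoting argument in \cite[Section~3]{MWZ11}.

\begin{lemma}\label{lem:bordered}
Let
\[
  A=\begin{bmatrix} C & P\\ Q & 0\end{bmatrix},
\]
where $C$ is light, the columns of $P$ and the rows of $Q$ are graphic, and
blocks may be empty. Then every subdeterminant of $A$ is a product of members
of $S$.
\end{lemma}

\begin{proof}
The hypotheses pass to submatrices and to the transpose. So it is enough to
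consider $\det(A)$ for square $A$. We use induction on the order of $A$, the
empty matrix having determinant $1$.

Suppose $A$ has a column $y$ in its right-hand part. If $y$ is zero then
$\det(A)=0$. If $y$ has one nonzero entry, expand along $y$. If it has two,
they are $1$ and $-1$; add one of their rows to the other, and then expand
along $y$. In the last two cases $\det(A)=\pm\det(A')$, where $A'$ is obtained
by removing $y$ and either deleting one row or merging two rows of the upper
part. The matrix $A'$ satisfies the hypotheses, so we are done by induction.

If $A$ has a row in its lower part, the same argument applies to $A^T$. We are
left with $A=C$. Distinct permutations differ in at least two places, so two
nonzero terms in the permutation expansion of $\det(C)$ would require four
nonzero entries. Hence $\det(C)$ is zero or, up to sign, a product of entries
of $C$. These entries lie in $S$.
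\end{proof}

\section{The construction}\label{sec:construction}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $n\ge3$ so that $G_1$ and $G_2$ are minors of $K_{n+1}$, and put
$m:=\binom n2$. Let $D$ be the $n\times m$ matrix with columns $e_i-e_j$ for
$1\le i<j\le n$, where $e_1,\dots,e_n$ are the unit vectors. Define $W$ and
$A_n$ by \eqref{eq:A}, and let $M:=M[I\ A_n]$.

The three nonzero entries of $W$ lie in $S$ and add up to zero, so the sum of
any two is the negative of the third. Thus $W$ is light. By
Lemmas~\ref{lem:bordered} and~\ref{lem:nearreg}, $M$ is near-regular.

Reorder the columns of $[I\ A_n]$ as
\[
  \left[\begin{array}{cc|cc}
    I_n & D & W & 0\\
    0 & 0 & D^T & I_m
  \end{array}\right],
\]
and let $E_1$ and $E_2$ be the sets of elements to the left and to the right of
the bar. Then $M|E_1$ is represented by $[I_n\ D]$, and $M/E_1$ by
$[D^T\ I_m]$. These are standard representations of $M(K_{n+1})$ and its dual.
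So $N_1:=M|E_1$ and $N_2:=(M/E_1)^*$ are both isomorphic to $M(K_{n+1})$, and
$M$ has the required minors. Moreover, since $W$ has rank three,
\[
  \lambda_M(E_1)=n+(m+3)-(n+m)=3.
\]

Now let $(X,Y)$ be a partition of $E(M)$ with $\lambda_M(X)\le2$, and use the
notation of Lemma~\ref{lem:conn}. A simple graph or its complement is
connected, so for each $i$ one of $X_i$ and $Y_i$ spans $N_i$. By symmetry we
may assume that $Y_1$ spans $N_1$. Lemma~\ref{lem:conn}(ii) shows that $X_2$
does not span $N_2$, so $Y_2$ does. Lemma~\ref{lem:conn}(i) now reads
\begin{equation}\label{eq:small}
  \lambda_M(X)\ge\rk_{N_1}(X_1)+\rk_{N_2}(X_2)=\rk_{N_1\oplus N_2}(X).
\end{equation}
The matroid $N_1\oplus N_2$ is simple and graphic. Hence, if $\lambda_M(X)$ is
$0$, $1$, or $2$, then $|X|$ is at most $0$, $1$, or $3$, respectively.
Therefore $M$ is internally 4-connected.
\end{proof}

\section{Remarks and a question}\label{sec:remarks}

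For $n=3$ the matroid $M$ is isomorphic to $M_{12}$. To see this, pivot the
matrix displayed at the start of \cite[Section~4]{MWZ11} on the positions
$(a,f)$, $(c,e)$, $(3,4)$, and $(2,6)$. The result is our $A_3$, up to the
order and the signs of the rows and columns. So Section~\ref{sec:construction}
also proves that $M_{12}$ is near-regular and internally 4-connected.

By \eqref{eq:small}, every 3-separation of $M$ comes from a triangle in one of
the two cliques. Removing the triangles strengthens the theorem. Here we use
the standard fact that a simple, triangle-free, 4-connected graph has a
4-connected cycle matroid (see \cite[Chapter~8]{Oxl11}).

\begin{proposition}\label{prop:four}
The matroid in Theorem~\ref{thm:main} can be chosen to be 4-connected.
\end{proposition}

\begin{proof}
Choose $t\ge4$ so that $G_1$ and $G_2$ are minors of $K_{t,t}$, and construct
$M$ with $n=2t-1$. Let $F_i\subseteq E_i$ consist of the edges outside a
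spanning copy of $K_{t,t}$ in $K_{n+1}$. Put $E_i':=E_i-F_i$ and
$M':=M\backslash F_1/F_2$. As $E_i'$ spans $N_i$, we have
\[
  N_1':=M'|E_1'=N_1|E_1'
  \qquad\text{and}\qquad
  N_2':=(M'/E_1')^*=N_2|E_2'.
\]
Both are isomorphic to $M(K_{t,t})$. Since $F_2$ is independent in $M$,
\[
  \lambda_{M'}(E_1')=n+(m+3-|F_2|)-(n+m-|F_2|)=3.
\]

Let $(X,Y)$ be a partition of $E(M')$ with $\lambda_{M'}(X)\le2$. By
Lemma~\ref{lem:conn}(i) and the 4-connectivity of $N_i'$, one of $X_i$ and
$Y_i$ has at most two elements, so the other spans $N_i'$. As in the derivation
of \eqref{eq:small}, we may therefore assume that
$\rk_{N_1'\oplus N_2'}(X)\le\lambda_{M'}(X)$. Every circuit of
$N_1'\oplus N_2'$ has at least four elements, so $|X|\le\lambda_{M'}(X)$. Thus
$M'$ has no $k$-separation with $k\le3$.
\end{proof}

The construction always leaves a 4-separation, because $W$ has rank three. At
the other extreme, Clark et al.~\cite{CGOZ} describe the near-regular matroids
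of sufficiently high connectivity, subject to structural results announced by
Geelen, Gerards, and Whittle. We do not know the answer in the first case not
covered by Proposition~\ref{prop:four}.

\begin{question}
Is there, for every $n$, a 5-connected near-regular matroid with an
$M(K_n)$-minor and an $M(K_n)^*$-minor?
\end{question}

\end{document}
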